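\documentclass[10pt]{article}
\usepackage{a4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\newcommand{\restrict}{\mathbin{\llcorner}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{center}
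\begin{Large}
Membranes with soft inclusions:\\ linear growth, cohesive cracks and cavitation
\end{Large}
\\[0.5cm]
Claude. Autonomous unpublished manuscript
\\[1cm]
\end{center}

\begin{abstract}
We determine the relaxation and the membrane limit of two phase energies for a matrix with voids for all growth exponents $1\le p<\infty$. At the endpoint $p=1$ collapsing voids produce a cohesive fracture energy, although the original surface energy is a perimeter. For frame indifferent films the cohesive law is an explicit anisotropic Dugdale law. The stored energy may enforce orientation preservation or incompressibility. For films with $p<2$ an upper bound is needed on rank-one strains only, and for isotropic films that are not superlinear no further growth condition is needed.
\end{abstract}

\section{Introduction}

A body $\Omega\subset\R^n$ which contains a void or a very soft phase of unknown shape $D$ can be described by the energy
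\[
\E(y,D)=\int_{\Omega\setminus D}W(\nabla y)\dd x+\int_{\Omega\cap\partial^*D}\psi(\nu(D))\dd\Ha^{n-1},
\]
where $y\in W^{1,p}(\Omega;\R^m)$, $D$ has finite perimeter and $\psi$ is a norm. Along sequences of bounded energy the void may collapse to a surface across which the deformation jumps. Under the assumption
\begin{equation}\label{eq:classical}
\bar c|X|^p-\bar C\le W(X)\le\bar C(1+|X|^p),\qquad p>1,
\end{equation}
Braides, Chambolle and Solci \cite{BCS} and Santilli and Schmidt \cite[Theorem~3.1]{SS} showed that $\E$ relaxes to the Griffith type functional
\begin{equation}\label{eq:Griffith}
\int_{\Omega\setminus D}W^{\rm qc}(\nabla y)\dd x+2\int_{J_y\cap D^0}\psi(\nu(y))\dd\Ha^{n-1}+\int_{\Omega\cap\partial^*D}\psi(\nu(D))\dd\Ha^{n-1}.
\end{equation}
(The notation is explained in Section~\ref{sec:BV}.) The main theorem of \cite{SS} concerns films $\omega\times(0,h)$. For continuous $W$ satisfying \eqref{eq:classical}, it states that the rescaled energies $\Gamma$-converge as $h\to0$ to the two-dimensional version of \eqref{eq:Griffith} with the densities $W_0(X)=\inf_bW(X|b)$ and $\psi_0(v)=\min_t\psi(v,t)$. Voids have also been studied in linear elasticity \cite{CF} and for plates in the bending regime \cite{SS2,FKZ}.

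Condition \eqref{eq:classical} excludes energies of linear growth, which model ductile materials. It also excludes constraints on the determinant. Such constraints have been treated for elastic membranes in \cite{AHM,AHM2,CD}, and for fractured membranes by Almi, Reggiani and Solombrino \cite{ARS} and by Melillo and Reggiani \cite{MR}. The last two papers assume $p>1$ and an upper bound of order $p$ away from $\det X=0$. For linear growth, membrane limits without voids can be found in \cite{BF,BZZ}. Carita and Zappale \cite{CZ} relax two phase energies with a perimeter term when both phases are coercive, so that deformations remain bounded in $BV$. With voids there is no such bound. The natural space is then the space $GBV_\star$ of Dal Maso and Toader \cite{DMT,Don}, which was designed for prescribed cohesive surface energies; see also \cite{DMD}, and \cite{CFI} for phase field models. To our knowledge neither the relaxation nor the membrane limit of $\E$ was known for $p=1$.

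Our contributions are as follows.

A) We compute the relaxation of $\E$ for all $1\le p<\infty$, $n\ge2$ and $m\ge1$ (Theorem~\ref{theo:bulk}). The function $W$ may take the value $+\infty$. Our upper bound is imposed on an envelope of $W$, and it is necessary if the relaxed density is to have growth $p$. For $p=1$ a Cantor term appears, and $2\psi(\nu)$ is replaced by a cohesive density $g([y],\nu)$ given by a cell formula of the type used in \cite{BFM}. The diffuse part of the lower bound is reduced to the theorem of Ambrosio and Dal Maso \cite{ADM} by a localization in the target. Unbounded deformations are handled by adding their superlevel sets to the void.

B) We solve the cell problem under invariance assumptions which cover all frame indifferent membranes (Theorem~\ref{theo:law}). The result is an infimal convolution, an anisotropic form of Dugdale's law \cite{Dug}. This formula is false in general. It fails even for a convex, isotropic and frame indifferent planar energy, for which a row of small holes is cheaper than any combination of plastic bands and cracks. The mechanism resembles the void sheets of \cite{FCO}.

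C) We extend the membrane theorem of \cite{SS} to all $1\le p<\infty$ and to orientation preserving and incompressible materials (Theorem~\ref{theo:membrane}). For $p<2$ we need an upper bound on rank-one matrices only, and for frame indifferent $W$ this condition is necessary for the limiting density to have growth $p$. Faster growth under biaxial strain is removed by cavitation, and the limiting density can then be strictly smaller than $W_0^{\rm qc}$. For isotropic frame indifferent materials the whole non-superlinear range is settled (Corollary~\ref{cor:iso}). If $\sigma=\liminf_{|X|\to\infty}W(X)/\|X\|$ lies in $(0,\infty)$, where $\|\cdot\|$ is the operator norm, and $\psi=\gamma|\cdot|$, the limit is
\[
\int_{\omega\setminus D}f(\nabla u)\dd x'+\sigma|\D^cu|(D^0)+\int_{J_u\cap D^0}\min\{\sigma|[u]|,2\gamma\}\dd\Ha^1+\gamma\Ha^1(\omega\cap\partial^*D),
\]
where $f$ is the largest quasiconvex minorant of $W_0$ with linear growth.

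We do not remove the upper bound altogether in the superlinear range. Also, in contrast to \cite{SS}, we do not claim that the recovering voids are smooth, and for films we prescribe their volumes only when the limiting void has positive area.

\section{Functions of bounded variation and envelopes}\label{sec:BV}

Our reference for $BV$ functions is \cite{AFP}. Let $n\ge2$, let $\Omega\subset\R^n$ be bounded and open with Lipschitz boundary, and let $\psi$ be a norm on $\R^n$. We write $|E|=\Le^n(E)$, and $\alpha_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. The sets $E^0$ and $E^1$ consist of the points where $E$ has density $0$ and $1$, and $\partial^*E=\R^n\setminus(E^0\cup E^1)$. For $E$ in the class $\F(\Omega)$ of subsets of finite perimeter in $\Omega$ we put $P_\psi(E;B)=\int_{B\cap\partial^*E}\psi(\nu(E))\dd\Ha^{n-1}$. Since $\partial^*(E\cup E')\subset\partial^*E\cup(\partial^*E'\cap E^0)$,
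\begin{equation}\label{eq:union}
P_\psi(E\cup E';B)\le P_\psi(E;B)+P_\psi(E';B\cap E^0).
\end{equation}
The derivative of $w\in BV(\Omega;\R^m)$ is
$\D w=\nabla w\,\Le^n+\D^sw$ with $\D^sw=\D^cw+[w]\otimes\nu(w)\,\Ha^{n-1}\restrict J_w$. Approximate limits are understood in the sense of density and are denoted by $\tilde w$. By \cite[Proposition~3.92]{AFP},
\begin{equation}\label{eq:local}
|\D w|(\{x:\tilde w(x)\text{ exists and equals }0\})=0\qquad\text{for }w\in BV\cap L^\infty.
\end{equation}

Let $y^M$ be the componentwise truncation of $y$ at the levels $\pm M$. A measurable map $y:\Omega\to\R^m$ belongs to $GBV_\star(\Omega;\R^m)$, see \cite{DMT,Don}, if $y^M\in BV(\Omega;\R^m)$ for all $M$ and
\[
\sup_{M,i}\Big(\int_\Omega|\nabla y_i^M|\dd x+|\D^cy_i^M|(\Omega)+\int_{J_{y_i^M}}|[y_i^M]|\wedge1\dd\Ha^{n-1}\Big)<\infty.
\]
By \eqref{eq:local}, the measures $\D y^{M'}$ with $M'\ge M$ coincide on $\Omega_M=\Omega\cap\{|y|_\infty<M\}^1$. We define $\nabla y$, $\D^cy$, $J_y$, $y^\pm$ and $\nu(y)$ on $\bigcup_M\Omega_M$ by requiring that they agree on $\Omega_M$ with the corresponding objects for $y^M$. The deformations of our limiting models lie in
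\[
\mathcal V^1(\Omega;\R^m)=(GBV_\star\cap L^1)(\Omega;\R^m),\qquad\mathcal V^p(\Omega;\R^m)=(GSBV^p\cap L^1)(\Omega;\R^m)\quad(p>1),
\]
where $GSBV^p$ consists of the $GSBV$ maps with $\nabla y\in L^p$ and $\Ha^{n-1}(J_y)<\infty$.

\begin{lemma}\label{lem:levels}
If $y\in GBV_\star(\Omega;\R^m)$, there are $E_j\in\F(\Omega)$ with $\{|y|_\infty\ge j+1\}\subset E_j\subset\{|y|_\infty>j\}$ and $P_\psi(E_j;\Omega)\to0$.
\end{lemma}

\begin{proof}
Taking unions over the components, we may assume $m=1$. Let $\theta_j(s)=((|s|-j)\vee0)\wedge1$. By the coarea formula it suffices to show that $|\D(\theta_j\circ y)|(\Omega)\to0$.

Fix a coordinate direction. For a line $\ell$ in this direction let $V(\ell)$ be the supremum in the definition of $GBV_\star$, computed for the restriction $y_\ell$ of $y$ to $\ell\cap\Omega$. By the slicing theorems of \cite[Section~3.11]{AFP} and monotone convergence, $V$ is integrable over the lines. If $V(\ell)<\infty$, only finitely many points carry a jump of height at least $1$ of some truncation of $y_\ell$, and away from these points $y_\ell$ has variation at most $V(\ell)$. Hence $y_\ell$ has finite total variation. By the coarea formula the variations of the functions $\theta_j\circ y_\ell$ are summable in $j$, so they tend to $0$. Each of them is at most $V(\ell)$, and dominated convergence gives the claim.
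\end{proof}

A quasiconvex function $f$ of linear growth is Lipschitz and rank-one convex. We put $f^\infty(X)=\limsup_{t\to\infty}f(tX)/t$; this is a limit if $\rank X\le1$. For a positively one-homogeneous function $H$ and a vector measure $\lambda$ we write $H(\lambda)=H(\frac{\mathrm d\lambda}{\mathrm d|\lambda|})|\lambda|$, and we set $f(\D w)=f(\nabla w)\Le^n+f^\infty(\D^sw)$. The next result is due to Ambrosio and Dal Maso \cite{ADM}; see also \cite{FM} and \cite[Section~5.5]{AFP}.

\begin{theorem}\label{theo:ADM}
Let $f$ be quasiconvex with $c|X|\le f(X)\le C(1+|X|)$, $c>0$. For each open $U\subset\Omega$ the functional $w\mapsto f(\D w)(U)$ is $L^1$-lower semicontinuous on $BV(\Omega;\R^m)$. Every $w\in BV(\Omega;\R^m)$ is the $L^1$-limit of maps $w_k\in W^{1,1}(\Omega;\R^m)$ with $\int_\Omega f(\nabla w_k)\dd x\to f(\D w)(\Omega)$.
\end{theorem}

As in \cite{SS}, we approximate sets from outside by the method of \cite{CT}.

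\begin{theorem}\label{theo:outer}
For $D\in\F(\Omega)$ there are bounded open sets $A_j\subset\R^n$ with smooth boundary and $\Ha^{n-1}(\partial A_j\cap\partial\Omega)=0$ such that $P_\psi(A_j;\Omega)\to P_\psi(D;\Omega)$ and $\chi_{A_j}\to\chi_{\Omega\setminus D^0}$ at $\Ha^{n-1}$-a.e.\ point of $\Omega$.
\end{theorem}

These are the sets of \cite[Theorem~2.5 and Step~3 in the proof of Theorem~3.1(ii)]{SS}, namely superlevel sets at a fixed height $t\in(0,\frac12)$ of mollifications of an extension of $\chi_D$. The pointwise convergence holds because the mollifications converge $\Ha^{n-1}$-a.e.\ to the density $0$, $\frac12$ or $1$ of $D$.

We next introduce three envelopes of a function $H:\R^{m\times n}\to(-\infty,\infty]$ which is bounded below. Let $H^{\rm qc}$ be the supremum of its real valued quasiconvex minorants, and let
\[
H^{[p]}=\sup\{F:\ F\le H,\ F\text{ quasiconvex},\ |F|\le C_F(1+|\cdot|^p)\text{ for some }C_F\}.
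\]
Each such $F$ is $W^{1,p}$-quasiconvex in the sense of \cite{BM}, by density. If $H\le C(1+|\cdot|^p)$, then $H^{[p]}=H^{\rm qc}$. A \emph{piecewise affine} map is a continuous map on a closed cube which is affine on each simplex of a finite triangulation. When it is used as a deformation, the cube is to contain the closure of the reference domain in its interior. With $Q=(-\frac12,\frac12)^n$ we set
\[
ZH(X)=\inf\Big\{\int_QH(X+\nabla\varphi)\dd x:\ \varphi\text{ piecewise affine on }\overline Q,\ \varphi=0\text{ on }\partial Q\Big\}.
\]
Clearly $ZH\le H$, and $ZH$ is upper semicontinuous if $H$ is.

Suppose that $y$ has gradient $X$ on a bounded open set $T$, and extend $\varphi\in W^{1,1}_0(Q;\R^m)\cap L^\infty$ periodically. To \emph{insert} $\varphi$ means to add $\eps\varphi(x/\eps)$ to $y$ on all cubes $\eps(z+Q)\subset T$, $z\in\mathbb Z^n$. The resulting maps $y_\eps$ converge uniformly to $y$. If $H(X)<\infty$ and $H(X+\nabla\varphi)\in L^1(Q)$, then
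\begin{equation}\label{eq:insert}
\lim_{\eps\to0}\int_BH(\nabla y_\eps)\dd x=|B|\int_QH(X+\nabla\varphi)\dd x\qquad\text{for all measurable }B\subset T.
\end{equation}
The following facts are standard, cf.\ \cite[Theorem~6.9]{Dac}.

\begin{lemma}\label{lem:Z}
\begin{itemize}
\item[(i)] If $H$ is finite near $X$, then $2ZH(X)\le H(X+a\otimes\xi)+H(X-a\otimes\xi)$ for all $a\in\R^m$, $\xi\in\R^n$.
\item[(ii)] If $H$ is locally bounded, then $ZH=H^{\rm qc}$.
\item[(iii)] If $H$ is real valued and rank-one convex and $H(RX)=H(X)$ for all $R\in O(m)$, then $H(\Pi X)\le H(X)$ for every orthogonal projection $\Pi$ of $\R^m$. For $m>n$, invariance under $SO(m)$ implies invariance under $O(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i) use $\varphi(x)=a\min\{\dist(x\cdot\xi,\eps\mathbb Z),\delta\dist(x,\partial Q)\}$ with $\delta$ small and let $\eps\to0$. In (ii), \eqref{eq:insert} gives $ZZH=ZH$. By (i) and local boundedness $ZH$ is rank-one convex, hence continuous, and therefore quasiconvex by density. It dominates every quasiconvex minorant of $H$. For (iii) note that, if $|a|=1$, then $(I-a\otimes a)X$ is the midpoint of $X$ and $(I-2a\otimes a)X$, whose difference has rank at most one; now iterate. Finally, for $m>n$ some reflection fixes the range of $X$ pointwise.
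\end{proof}

\section{Bulk model and relaxation}\label{sec:bulk}

Let $1\le p<\infty$ and let $W:\R^{m\times n}\to(-\infty,\infty]$ be a Borel function such that, with positive constants,
\begin{align}
W(X)&\ge\bar c|X|^p-\bar C,\label{eq:coercive}\\
f(X):=W^{[p]}(X)&\le C_0(1+|X|^p).\label{eq:upper}
\end{align}
Then $f$ is quasiconvex and satisfies \eqref{eq:coercive}. We consider $\E$ on $W^{1,p}(\Omega;\R^m)\times\F(\Omega)$ and write $\E_f$ for the same functional with $f$ in place of $W$. For $p>1$ we let $\E^{\rm rel}$ be the functional \eqref{eq:Griffith} with $f$ in place of $W^{\rm qc}$.

For $p=1$ we first set
\[
\I(w,E;B)=f(\D w)(B\cap E^0)+P_\psi(E;B),\qquad y_{\zeta,\nu}=\zeta\chi_{\{x\cdot\nu>0\}},
\]
where $\zeta\in\R^m$ and $|\nu|=1$. Let $\mathfrak m(\zeta,\nu,\rho)$ be the infimum of $\I(w,E;\overline{B_\rho})$ over all sets $E\subset B_\rho$ of finite perimeter and all $w\in BV_{\rm loc}(\R^n;\R^m)$ with $w=y_{\zeta,\nu}$ outside $B_\rho$. The cohesive density is
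\begin{equation}\label{eq:cell}
g(\zeta,\nu)=\liminf_{\rho\to0}\frac{\mathfrak m(\zeta,\nu,\rho)}{\alpha_{n-1}\rho^{n-1}},
\end{equation}
and we define
\begin{equation}\label{eq:rel}
\E^{\rm rel}(y,D)=\int_{\Omega\setminus D}f(\nabla y)\dd x+f^\infty(\D^cy)(D^0)+\int_{J_y\cap D^0}g([y],\nu(y))\dd\Ha^{n-1}+P_\psi(D;\Omega).
\end{equation}
Changing the exterior datum changes $\mathfrak m$ by at most $C\int_{\partial B_\rho}|y_{\zeta,\nu}-y_{\zeta',\nu'}|\dd\Ha^{n-1}$, so $g$ is continuous. Moreover $g(-\zeta,-\nu)=g(\zeta,\nu)$. Testing with $w=y_{\zeta,\nu}$ and either $E=\emptyset$ or $E=B_\rho\cap\{|x\cdot\nu|<\delta\}$, $\delta\to0$, we find
\begin{equation}\label{eq:trivial}
g(\zeta,\nu)\le\min\{f^\infty(\zeta\otimes\nu),2\psi(\nu)\}.
\end{equation}

\begin{theorem}\label{theo:bulk}
Assume \eqref{eq:coercive} and \eqref{eq:upper} with $1\le p<\infty$. Then $\E^{\rm rel}$ is the $L^1$-relaxation of $\E$ on $\mathcal V^p(\Omega;\R^m)\times\F(\Omega)$. In fact, every pair $(y,D)$ in this set has the following properties.
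\begin{itemize}
\item[(i)] If $(y_k,D_k)\in W^{1,p}(\Omega;\R^m)\times\F(\Omega)$ and $(y_k,\chi_{D_k})\to(y,\chi_D)$ in $L^1$, then
\[\liminf_{k\to\infty}\E(y_k,D_k)\ge\E^{\rm rel}(y,D).\]
\item[(ii)] Given $c_k\in(0,|\Omega|]$ with $c_k\to|D|$, there is such a sequence with $|D_k|=c_k$ and
\[\lim_{k\to\infty}\E(y_k,D_k)=\E^{\rm rel}(y,D).\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:necessary}
Assume \eqref{eq:coercive} only. Applying (i) to $F\vee(\bar c|\cdot|^p-\bar C)$, with $F$ as in the definition of $W^{[p]}$, we see that the relaxed energy of $(x\mapsto Xx,\emptyset)$ is at least $|\Omega|W^{[p]}(X)$. So \eqref{eq:upper} holds if and only if this energy is $O(1+|X|^p)$.
\end{remark}

\begin{remark}
If $m=n>p$, then \eqref{eq:upper} holds as soon as $W(X)\le C(1+|X|^p)$ for $\det X=1$. Thus incompressible bulk materials are covered. This is the softness of the determinant constraint found in \cite{KRW}, and here is a short verification. Let $F\ge0$ be quasiconvex of growth $p$ with $F\le C(1+|\cdot|^p)$ on $\{\det=1\}$. Let $M(t)$ be the maximum of $F(R\diag(a)R')$ over $R,R'\in SO(n)$ and $|a|_\infty\le t$. By separate convexity it is attained with $|a_i|=t$ for all $i$. For $t\ge2$ write each $a_i$ in turn as a convex combination of $2a_i$ and of the value in $[-1,1]$ which makes the determinant equal to $1$. This gives $M(t)\le C't^p+(\frac{t+1}{2t+1})^nM(2t)$. As $p<n$, the finite number $\sup_{t\ge t_0}t^{-p}M(t)$ is bounded independently of $F$ if $t_0=t_0(n,p)$ is large.
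\end{remark}

Adding a constant to $W$ adds the same multiple of $|\Omega\setminus D|$ to $\E$ and to $\E^{\rm rel}$, and it does not change $g$. In the proofs we may therefore assume
\[
W\ge f\ge\bar c(1+|\cdot|^p).
\]
The choice of $\mathcal V^p$ is justified by the following compactness result.

\begin{proposition}\label{prop:compact}
If $q>1$ and $\E(y_k,D_k)+\|y_k\|_{L^q}\le C$, then a subsequence of $(\chi_{\Omega\setminus D_k}y_k,\chi_{D_k})$ converges in $L^1$ to some $(y,\chi_D)$ with $y\in\mathcal V^p(\Omega;\R^m)$ and $D\in\F(\Omega)$.
\end{proposition}

\begin{proof}
For $p>1$ apply \cite[Proposition~3.5]{SS} to the density $\bar c|X|^p$. Let $p=1$ and $v_k=\chi_{\Omega\setminus D_k}y_k$. Along a subsequence, $\chi_{D_k}\to\chi_D$ with $D\in\F(\Omega)$, and the measures $\lambda_k=|\nabla y_k|\Le^n\restrict(\Omega\setminus D_k)+|\D\chi_{D_k}|$ converge weakly* to a finite measure $\lambda$. If $\theta:\R\to\R$ is $1$-Lipschitz with oscillation at most $L\ge1$, then $|\D(\theta\circ v_{k,i})|\le L\lambda_k$. Hence $v_k^M$ is bounded in $BV$ for each $M$. Together with the $L^q$ bound this yields $v_k\to y$ in $L^1$ for a subsequence, with $y^M\in BV$.

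With $\theta_a(s)=((s-a)\vee0)\wedge1$ we obtain $|\D(\theta_a\circ y_i^M)|\le\lambda$ for all $a\in\mathbb Q$. By the chain rule the supremum of these countably many measures is
$|\nabla y_i^M|\Le^n+|\D^cy_i^M|+(|[y_i^M]|\wedge1)\Ha^{n-1}\restrict J_{y_i^M}$. So $y\in GBV_\star$.
\end{proof}

Both bounds for $p=1$ use the following way of truncating.

\begin{lemma}\label{lem:trunc}
Let $p=1$, let $U\subset\Omega$ be open, $y\in W^{1,1}(U;\R^m)$, $D\in\F(U)$ and $M>0$. For some $t\in(M,2M)$ the set $E=D\cup\{|y|>t\}$ satisfies
\[\I(y^{2M},E;U)\le(1+C/M)\,\I(y,D;U),\]
where $C$ depends only on $\bar c$ and $\psi$.
\end{lemma}

\begin{proof}
The coarea formula gives $\int_M^{2M}P_\psi(\{|y|>t\};U\cap D^0)\dd t\le C\int_{U\setminus D}|\nabla y|\dd x$. Now use \eqref{eq:union} and the fact that $y^{2M}=y$ outside $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bulk}(i)]
Since $\E\ge\E_f$, the case $p>1$ follows from \cite[Theorem~3.1(i)]{SS} applied to $f$. Let $p=1$. We may assume that $\E_f(y_k,D_k)$ has a finite limit and that the measures $\mu_k=\I(y_k,D_k;\cdot)$ converge weakly* in $\Omega$ to $\mu$. The measures
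\begin{gather*}
P_\psi(D;\cdot),\qquad\mu^{\rm d}=\big(f(\nabla y)\Le^n+f^\infty(\D^cy)\big)\restrict D^0,\\
\mu^{\rm j}=g([y],\nu(y))\Ha^{n-1}\restrict(J_y\cap D^0)
\end{gather*}
are mutually singular, so it suffices to bound each of them by $\mu$. For the first one this follows from the lower semicontinuity of the perimeter on open sets.
\smallskip

\noindent{\em Step 1: $\mu^{\rm d}\le\mu$.}
Fix $z\in\R^m$, $r>0$ and $N\in\mathbb N$, and put $r_j=4^jr$ for $0\le j<N$. Choose a smooth $\vartheta:[0,\infty)\to[0,1]$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Set
\[
T_j(v)=\vartheta(|v-z|/r_j)(v-z),\qquad w_k^j=\chi_{\Omega\setminus D_k}T_j(y_k),\qquad w^j=\chi_{\Omega\setminus D}T_j(y).
\]
These maps $w_k^j$, $w^j$ are in $BV\cap L^\infty$, and $w_k^j\to w^j$ in $L^1$. We have $|\D^sw_k^j|\le2r_j|\D\chi_{D_k}|$. Outside $D_k$, the gradient $\nabla w_k^j$ equals $\nabla y_k$ where $|y_k-z|\le r_j$ and vanishes where $|y_k-z|\ge2r_j$. In between, $f(\nabla w_k^j)\le Cf(\nabla y_k)$, and these intermediate regions are disjoint for different $j$. Averaging over $j$ gives
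\[
\frac1N\sum_jf(\D w_k^j)\le\kappa\mu_k+f(0)\Le^n\restrict L_k,\qquad\kappa=1+\frac CN+C4^Nr,
\]
where $L_k=D_k\cup\{|y_k-z|\ge2r\}$. With $L=D\cup\{|y-z|\ge2r\}$ we have $|L_k\setminus L|\to0$. We apply Theorem~\ref{theo:ADM} on open sets shrinking to an arbitrary compact subset of $\Omega$ and obtain
\[
\frac1N\sum_jf(\D w^j)\le\kappa\mu+f(0)\Le^n\restrict L.
\]

Let $G_z$ be the set of $x\in\Omega\cap D^0$ at which $\tilde y(x)$ exists and lies in $B_r(z)$. Then $|G_z\cap L|=0$. For $M>|z|+r$ we have $G_z\subset\Omega_M$, and $w^j-(y^M-z)$ has approximate limit $0$ on $G_z$. By \eqref{eq:local}, $f(\D w^j)=\mu^{\rm d}$ on $G_z$ for every $j$. Hence $\mu^{\rm d}\restrict G_z\le\kappa\mu$. The sets $G_z$, $z\in\mathbb Q^m$, cover $\mu^{\rm d}$-almost all of $\Omega$, so $\mu^{\rm d}\le\kappa\mu$. Let $r\to0$ and then $N\to\infty$.
\smallskip

\noindent{\em Step 2: $\mu^{\rm j}\le\mu$.}
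By \cite[Theorem~2.56]{AFP} it suffices to show, for $x_0\in J_y\cap D^0$, that
\[
\Theta:=\limsup_{\rho\to0}\frac{\mu(\overline{B_\rho(x_0)})}{\alpha_{n-1}\rho^{n-1}}\ge g(\zeta,\nu),\qquad\zeta=[y](x_0),\quad\nu=\nu(y)(x_0).
\]
After translations we may assume $x_0=0$ and $y^-(0)=0$. For each small $\rho$ choose $k=k(\rho)$ so large that
\[
\mu_k(B_\rho)\le\mu(\overline{B_\rho})+\rho^n,\qquad\int_{B_\rho}\big(|y_k-y_{\zeta,\nu}|\wedge1+\chi_{D_k}\big)\dd x=o(\rho^n).
\]
Fix $M>|\zeta|$ and $\delta\in(0,1)$. Lemma~\ref{lem:trunc} provides a pair $(w,E)$ on $B_\rho$ with
\[
\I(w,E;B_\rho)\le(1+C/M)\mu_k(B_\rho),\qquad\int_{B_\rho}\big(|w-y_{\zeta,\nu}|+\chi_E\big)\dd x=o(\rho^n).
\]
For some $\rho'\in((1-\delta)\rho,\rho)$ the inner trace of the last integrand on $\partial B_{\rho'}$ has integral $o(\rho^{n-1})$. Replace $w$ by $y_{\zeta,\nu}$ outside $B_{\rho'}$, and $E$ by $E\cap B_{\rho'}$. The energy created on $\partial B_{\rho'}$ is $o(\rho^{n-1})$, so
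\[
\mathfrak m(\zeta,\nu,\rho')\le(1+C/M)\mu(\overline{B_\rho})+o(\rho^{n-1}).
\]
Thus $(1-\delta)^{n-1}g(\zeta,\nu)\le(1+C/M)\Theta$. Let $\delta\to0$ and $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:bulk}(ii)]
Let $\mathcal R$ be the $L^1$-relaxation of $\E$. It is lower semicontinuous. We show that $\mathcal R\le\E^{\rm rel}$ and then adjust the volumes.
\smallskip

\noindent{\em Step 1: $\mathcal R\le\E_f$ on $W^{1,p}\times\F(\Omega)$.}
The bulk term of $\E_f$ is continuous under strong convergence in $W^{1,p}\times L^1$. By Theorem~\ref{theo:outer} we may therefore assume that $y$ is piecewise affine and that $D=A\cap\Omega$ with $A$ open and smooth. Fix $\eps\in(0,1)$ and put $\Lambda=2C_0/\eps$ and $W_\Lambda=W\wedge\Lambda(1+|\cdot|^p)$. By Lemma~\ref{lem:Z}(ii), $ZW_\Lambda=W_\Lambda^{\rm qc}\le f$.

Start from $y_0=y$ and $U_0=\Omega\setminus\overline A$. Given a piecewise affine map $y_j$ and an open set $U_j$, let $a_j=\int_{U_j}f(\nabla y_j)\dd x$. By \eqref{eq:insert} there is a piecewise affine map $y_{j+1}$, equal to $y_j$ outside $U_j$, with
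\[
\|y_{j+1}-y_j\|_{L^\infty}\le2^{-j}\eps,\qquad\int_{U_j}W_\Lambda(\nabla y_{j+1})\dd x\le(1+\eps)a_j.
\]
Let $U_{j+1}$ be the part of $U_j$ covered by the open simplices on which $W(\nabla y_{j+1})>W_\Lambda(\nabla y_{j+1})$. There $f\le C_0\Lambda^{-1}W_\Lambda$, so $a_{j+1}\le\eps a_j$. By coercivity, $|U_j|+\|\nabla y_{j+1}-\nabla y_j\|_{L^p}^p\le Ca_j$. Hence $y_j$ converges in $W^{1,p}$ to a map $y_\infty$ with $\|y_\infty-y\|_{L^\infty}\le2\eps$, and
\[
\int_{U_0}W(\nabla y_\infty)\dd x=\sum_{j\ge0}\int_{U_j\setminus U_{j+1}}W_\Lambda(\nabla y_{j+1})\dd x\le\frac{1+\eps}{1-\eps}\,a_0.
\]
The claim follows as $\eps\to0$.

For $p>1$ we now obtain $\mathcal R\le\E^{\rm rel}$ from \cite[Theorem~3.1(ii)]{SS} applied to $f$. In Steps 2--4 we assume $p=1$ and denote by $\mathcal R_0$ the relaxation of $\E_f$ with respect to convergence in measure.
\smallskip

\noindent{\em Step 2: $\mathcal R_0(y,D)\le\I(y,D;\Omega)$ for $y\in BV$.}
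Let $w_k\to y$ be as in Theorem~\ref{theo:ADM}, and let $A_j$ be as in Theorem~\ref{theo:outer}. Convergence of the energies on $\Omega$ and lower semicontinuity on $A_j\cap\Omega$ give
$\limsup_k\int_{\Omega\setminus A_j}f(\nabla w_k)\dd x\le f(\D y)(\Omega\setminus A_j)$. Therefore
\[
\mathcal R_0(y,A_j\cap\Omega)\le f(\D y)(\Omega\setminus A_j)+P_\psi(A_j;\Omega).
\]
Since $f(\D y)\ll\Ha^{n-1}$, the right hand side tends to $\I(y,D;\Omega)$.
\smallskip

\noindent{\em Step 3: $\mathcal R_0(y,D)\le\E^{\rm rel}(y,D)$ for $y\in BV$.}
Let $\mu^{\rm j}$ be as in the proof of (i), and let $\beta=|\D y|\restrict(J_y\cap D^0)$. At $\beta$-a.e.\ point $x$, with $\zeta=[y](x)\ne0$ and $\nu=\nu(y)(x)$, the $(n-1)$-dimensional densities of $\beta$, $|\D y|$, $\mu^{\rm j}$ and $|\D\chi_D|$ are $|\zeta|$, $|\zeta|$, $g(\zeta,\nu)$ and $0$. Consequently $y(x+\rho\,\cdot)\to y^-(x)+y_{\zeta,\nu}$ and $\chi_D(x+\rho\,\cdot)\to0$ strictly in $BV(B_2\setminus\overline{B_1})$. By \cite[Theorem~3.88]{AFP} the outer traces satisfy
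\[
\int_{\partial B_\rho(x)}\big(|y-y^-(x)-y_{\zeta,\nu}(\cdot-x)|+\chi_D\big)\dd\Ha^{n-1}=o(\rho^{n-1}).
\]

Fix $\eps>0$. Take $\rho$ from a sequence realizing \eqref{eq:cell}, and let $(w,E)$ be optimal for $\mathfrak m(\zeta,\nu,\rho)$ up to $\rho^n$. Inside $B=B_\rho(x)$ replace $y$ by $y^-(x)+w(\cdot-x)$ and $D$ by $x+E$. For small $\rho$ in this sequence the new pair $(y',D')$ satisfies
\[
\I(y',D';\overline B)\le\mathfrak m(\zeta,\nu,\rho)+o(\rho^{n-1})\le\mu^{\rm j}(\overline B)+\eps\beta(\overline B),\qquad|B|\le\eps\beta(\overline B).
\]
By the Vitali--Besicovitch theorem, finitely many disjoint closed balls of this kind, contained in $\Omega$, cover all but $\eps$ of the mass of $\beta$. Making the replacement in each of them, we obtain $(y',D')\in BV\times\F(\Omega)$ which agrees with $(y,D)$ outside a set of measure at most $\eps\beta(\Omega)$ and satisfies
\[
\I(y',D';\Omega)\le\E^{\rm rel}(y,D)+\eps\beta(\Omega)+C\eps.
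\]
The claim follows from Step 2 as $\eps\to0$.
\smallskip

\noindent{\em Step 4: $\mathcal R\le\E^{\rm rel}$.}
Let first $y\in BV\cap L^\infty$. Apply Lemma~\ref{lem:trunc} with $M>\|y\|_{L^\infty}$ to a sequence realizing $\mathcal R_0(y,D)$. The new sequence converges to $(y,D)$ in $L^1$. By Steps 1 and 3, $\mathcal R(y,D)\le(1+C/M)\E^{\rm rel}(y,D)$, and we let $M\to\infty$.

For $y\in\mathcal V^1$ take $E_j$ from Lemma~\ref{lem:levels}. Then $(y^{j+1},D\cup E_j)\to(y,D)$ in $L^1$, and $\Omega\cap(D\cup E_j)^0\subset D^0\cap\Omega_{j+1}$. Hence
\[
\mathcal R(y^{j+1},D\cup E_j)\le\E^{\rm rel}(y^{j+1},D\cup E_j)\le\E^{\rm rel}(y,D)+P_\psi(E_j;\Omega),
\]
and we let $j\to\infty$.
\smallskip

\noindent{\em Step 5: the volume constraint.}
As in \cite{SS} we add and remove small balls. Let $(y_k,D_k)$ be a recovery sequence and fix $X_0$ with $W(X_0)<\infty$. It is enough to achieve $|D_k|=c_k$ for large $k$.

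If $0<|D|<|\Omega|$, pick $x_0\in\Omega\cap D^0$ and $x_1\in\Omega\cap D^1$. For small $r$ the balls $B_{2r}(x_0)$ and $B_{2r}(x_1)$ are disjoint subsets of $\Omega$, and
$|B_{2r}(x_1)\setminus D|<|B_r|<|B_{2r}(x_0)\setminus D|$. So for large $k$ there is $s_k\in(0,2r)$ such that
\[
\big(D_k\cup B_{2r}(x_1)\cup B_{s_k}(x_0)\big)\setminus B_r(x_1)
\]
has measure $c_k$. With a smooth cut-off function supported in $B_{2r}(x_1)$ we change $y_k$ into $X_0x$ on $B_r(x_1)$. The energy grows by at most $Cr^{n-1}$, and we let $r=r_k\to0$ slowly.

If $|D|=|\Omega|$, use the complement of a ball of volume $|\Omega|-c_k$ as the void and make $y_k$ equal to $X_0x$ on that ball in the same way. If $|D|=0$, pass to a subsequence of the pairs for which $|D_k|\le c_k$, and add to $D_k$ a ball whose radius tends to $0$.
\end{proof}

\section{The cohesive law}\label{sec:law}

In this section $p=1$, and $W$, $f$, $g$ are as in Section~\ref{sec:bulk}. A jump can be realized by a plastic band, by a crack, or by a fine zigzag of both. This suggests the density
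\begin{equation}\label{eq:Dugdale}
g_*(\zeta,\nu)=\min_{\xi\in\R^n}\big\{f^\infty(\zeta\otimes\xi)+2\psi(\nu-\xi)\big\}.
\end{equation}
We call $W$ \emph{frame indifferent} if $W(RX)=W(X)$ for all $R\in SO(m)$.

\begin{theorem}\label{theo:law}
One always has $g\le g_*$. Equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $m=1$;
\item[(b)] $W$ is frame indifferent and $m>n$;
\item[(c)] $W$ is frame indifferent, $m\ge3$, and $\lim_{t\to\infty}f(tX)/t$ exists for all $X$.
\end{itemize}
For $m=n=2$ and $\psi=|\cdot|$ there is a convex, positively one-homogeneous, isotropic and frame indifferent $W$ with $g\ne g_*$.
\end{theorem}

\begin{proof}
\noindent{\em Step 1: the upper bound.}
Extend $g(\zeta,\cdot)$ one-homogeneously. If $\xi$ is not parallel to $\nu$, the half space $\{x\cdot\nu>0\}$ is the limit of sets $G_j$ bounded by finer and finer periodic staircases with faces normal to $\xi$ and $\nu-\xi$. Lower semicontinuity of $\E^{\rm rel}$ along $(\zeta\chi_{G_j},\emptyset)$ gives
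$g(\zeta,\nu)\le g(\zeta,\xi)+g(\zeta,\nu-\xi)$, as in \cite{AB}. By continuity this holds for all $\xi$, and \eqref{eq:trivial} yields $g\le g_*$.
\smallskip

\noindent{\em Step 2: a projection inequality.}
Let $\zeta\ne0$ and let $\Pi$ be the orthogonal projection onto $\R\zeta$. We claim that in all three cases
\begin{equation}\label{eq:proj}
f^\infty(\Pi X)\le\liminf_{t\to\infty}f(tX)/t\qquad\text{for all }X.
\end{equation}
In case (a) $\Pi=I$ and $f$ is convex. In the other cases $f$ inherits the invariance of $W$, and (b) follows from Lemma~\ref{lem:Z}(iii). In case (c) we use the theorem of Kirchheim and Kristensen \cite{KK}: a real valued, positively one-homogeneous, rank-one convex function has a supporting linear function at every matrix of rank at most one. So there is a linear function $\ell\le f^\infty$ with $\ell(\Pi X)=f^\infty(\Pi X)$. Since $m\ge3$, $\Pi$ is the Haar average of the rotations $R$ fixing $\zeta$. Averaging $\ell(RX)\le f^\infty(RX)=f^\infty(X)$ proves \eqref{eq:proj}.

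The functions $f(t\,\cdot)/t$ are equi-Lipschitz, so \eqref{eq:proj} holds uniformly on the unit sphere. Together with coercivity this gives, for every $\eps>0$,
\begin{equation}\label{eq:proj2}
f^\infty(\Pi X)\le(1+\eps)f(X)+C_\eps,\qquad f^\infty(\Pi X)\le f^\infty(X).
\end{equation}

\noindent{\em Step 3: the lower bound.}
Let $(w,E)$ be admissible for $\mathfrak m(\zeta,\nu,\rho)$. Define $s\in BV_{\rm loc}(\R^n)$ by
\[
s=\Big(\frac{w\cdot\zeta}{|\zeta|^2}\vee0\Big)\wedge1\quad\text{outside }E,\qquad s=\frac12\quad\text{in }E.
\]
Outside $B_\rho$ we have $s=\chi_{\{x\cdot\nu>0\}}$, whence $\D s(\overline{B_\rho})=\alpha_{n-1}\rho^{n-1}\nu$. On $E^1$ the measure $\D s$ vanishes. On $\partial^*E$ the jump of $s$ is at most $\frac12$. On $E^0$, \eqref{eq:local} and the chain rule give $\zeta\otimes\D s=\theta\,\Pi\D w$ with a Borel function $0\le\theta\le1$. The function $g_*(\zeta,\cdot)$ is convex and positively one-homogeneous, and it lies below both $f^\infty(\zeta\otimes\cdot)$ and $2\psi$. By Jensen's inequality and \eqref{eq:proj2},
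\begin{align*}
\alpha_{n-1}\rho^{n-1}g_*(\zeta,\nu)\le g_*(\zeta,\D s)(\overline{B_\rho})
&\le f^\infty(\Pi\D w)(\overline{B_\rho}\cap E^0)+P_\psi(E;\overline{B_\rho})\\
&\le(1+\eps)\I(w,E;\overline{B_\rho})+C_\eps|B_\rho|.
\end{align*}
Hence $g_*\le g$.
\smallskip

\noindent{\em Step 4: the counterexample.}
Let $X^+$ be the orthogonal projection of $X\in\R^{2\times2}$ onto the conformal matrices, and let $W(X)=|X^+|+\eps|X|$ with $0<\eps<\frac14$. Then $f=W$. Since $|X^+|=|X|/\sqrt2$ if $\det X=0$, we have $g_*(e_1,e_2)\ge1/\sqrt2$. Identify $\R^2$ with $\mathbb C$ and consider the $1$-periodic antiholomorphic map
\[
w(z)=\overline{(1-e^{2\pi iz})^{-1}}.
\]
It tends to $1$ as $\operatorname{Im}z\to\infty$ and to $0$ as $\operatorname{Im}z\to-\infty$. Moreover $(\nabla w)^+=0$, and $|\nabla w|\le C|\sin\pi z|^{-2}\le C|z|^{-2}$ for $|\operatorname{Re}z|\le\frac12$. Modify $w$ inside $E=\mathbb Z+B_\eps$ to a bounded Lipschitz map. On $\Omega=Q$ the pairs $(w(k\,\cdot),Q\cap k^{-1}E)$, $k$ odd, converge to $(y_{e_1,e_2},\emptyset)$, and their energy is at most $2\pi\eps+C\eps|\log\eps|$. By Theorem~\ref{theo:bulk}(i), $g(e_1,e_2)\le C\eps|\log\eps|$, which is less than $g_*(e_1,e_2)$ for small $\eps$.
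\end{proof}

\section{Membrane limits}\label{sec:membrane}

Let $\omega\subset\R^2$ be bounded and open with Lipschitz boundary, $\Omega=\omega\times(0,1)$, and $0<h_k\to0$. We write $x=(x',x_3)$ and identify maps and sets on $\omega$ with their $x_3$-independent extensions. After the usual rescaling, the energy per unit thickness of the film $\omega\times(0,h_k)$ is
\[
\E_k(u,D)=\int_{\Omega\setminus D}W(\nabla'u\,|\,h_k^{-1}\partial_3u)\dd x+\int_{\Omega\cap\partial^*D}\psi\big(\nu'(D),h_k^{-1}\nu_3(D)\big)\dd\Ha^2
\]
for $(u,D)\in W^{1,p}(\Omega;\R^3)\times\F(\Omega)$, where $\psi$ is a norm on $\R^3$. We set
\[
W_0(X)=\inf_{b\in\R^3}W(X|b)\quad(X\in\R^{3\times2}),\qquad\psi_0(v)=\min_{t\in\R}\psi(v,t)\quad(v\in\R^2),
\]
so that $\psi_0$ is a norm. Our assumptions are the following.
\begin{itemize}
\item[(W1)] $W$ is bounded below, finite and continuous on $\mathcal M$, and $+\infty$ elsewhere. Here $\mathcal M$ is one of the sets $\R^{3\times3}$, $\{\det>0\}$ and $\{\det=1\}$.
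\item[(W2)] $W(X)\ge\bar c|X|^p-\bar C$ for all $X\in\R^{3\times3}$, with $\bar c>0$.
\item[(W3)] $W_0^{\rm qc}(X)\le C(1+|X|^p)$ for all $X\in\R^{3\times2}$ with $\rank X\le p$.
\end{itemize}

We record some consequences of (W1). If $(X|b)\in\mathcal M$ and $X_j\to X$, there are $b_j\to b$ with $(X_j|b_j)\in\mathcal M$ for large $j$. So $W_0$ is upper semicontinuous. It is finite on matrices of rank two, because
\[
\det(X|\mathbf n(X))=1\qquad\text{for }\mathbf n(X)=\frac{Xe_1\times Xe_2}{|Xe_1\times Xe_2|^2}.
\]
If $a$ is a unit vector orthogonal to the range of $X$, then passing from $X$ to $X\pm a\otimes e_i$ adds $e_i\otimes e_i$ to $X^TX$. We split in this way for $i=1$ and then for $i=2$. Rank-one convexity and Lemma~\ref{lem:Z}(i) give
\begin{equation}\label{eq:laminate}
W_0^{\rm qc}(X)\le\overline W(X):=\max\{W_0(Y):Y^TY=X^TX+I\},\qquad ZZW_0(X)\le\overline W(X),
\end{equation}
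the first for all $X$ and the second for $\rank X=2$. The function $\overline W$ is locally bounded. In particular $W_0^{\rm qc}$ is real valued and quasiconvex.

\begin{theorem}\label{theo:membrane}
Let $1\le p<\infty$ and assume \textup{(W1)--(W3)}. Then $W_0$ satisfies \eqref{eq:coercive} and \eqref{eq:upper}. Let $\E_0^{\rm rel}$ be the functional of Theorem~\ref{theo:bulk} for the domain $\omega$, the density $f=W_0^{[p]}$ and the norm $\psi_0$. The functionals $\E_k$ $\Gamma(L^1)$-converge to $\E_0^{\rm rel}$ in the sense that every $(u,D)\in\mathcal V^p(\omega;\R^3)\times\F(\omega)$ has the following properties.
\begin{itemize}
\item[(i)] If $(u_k,D_k)\in W^{1,p}(\Omega;\R^3)\times\F(\Omega)$ and $(u_k,\chi_{D_k})\to(u,\chi_D)$ in $L^1(\Omega)$, then
\[\liminf_{k\to\infty}\E_k(u_k,D_k)\ge\E_0^{\rm rel}(u,D).\]
\item[(ii)] There is such a sequence with $u_k\in C^\infty(\overline\Omega;\R^3)$ and
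\[\lim_{k\to\infty}\E_k(u_k,D_k)=\E_0^{\rm rel}(u,D).\]
If $|D|>0$ and $c_k\in(0,|\omega|]$ converge to $|D|$, one can also achieve $|D_k|=c_k$.
\end{itemize}
If $p=1$ and $W$ is frame indifferent, the cohesive density in $\E_0^{\rm rel}$ is
\[
g(\zeta,\nu)=\min_{\xi\in\R^2}\big\{f^\infty(\zeta\otimes\xi)+2\psi_0(\nu-\xi)\big\}.
\]
\end{theorem}

\begin{remark}
\begin{enumerate}
\item By \eqref{eq:laminate}, (W3) holds if $W(X)\le C(1+|X|^p)$ for $\det X=1$, and then $f=W_0^{\rm qc}$. This includes the growth conditions of \cite{SS,ARS,MR}. For $p<2$, (W3) already follows if the bound holds for those $X$ with $\det X=1$ whose singular values are of the form $t,1,t^{-1}$.

\item Let $W$ be frame indifferent and $p<2$. For $|e|=1$ the function $X\mapsto W_0^{\rm qc}((e\otimes e)X)$ is convex, and it lies below $W_0$ by Lemma~\ref{lem:Z}(iii). So $W_0^{\rm qc}$, $W_0^{[p]}$ and the convex envelope of $W_0$ agree on matrices of rank at most one. The proof of (i) below and Remark~\ref{rem:necessary} show, without (W3), that the lower $\Gamma$-limit at $(x'\mapsto Xx',\emptyset)$ is at least $|\omega|W_0^{[p]}(X)$. Hence (W3) is necessary and sufficient for this limit to be $O(1+|X|^p)$.

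\item The density $f$ can differ from $W_0^{\rm qc}$. Let $p<2$ and $W(X)=|X|^p+|\cof X|^2$ on $\mathcal M=\{\det=1\}$. For $t\ge1$ we have $W(\diag(t,t^{-1/2},t^{-1/2}))\le Ct^p$, so (W3) follows from isotropy and Lemma~\ref{lem:Z}(iii). Thus $f$ has growth $p$, whereas $W_0^{\rm qc}(X)\ge|Xe_1\times Xe_2|^2$.

\item The formula for $g$ can fail without frame indifference. Take $W(X)=|\hat X^+|+\eps|X|$, where $\hat X$ is the upper left $2\times2$ block of $X$, and argue as in Step 4 of the proof of Theorem~\ref{theo:law}.
\end{enumerate}
\end{remark}

\begin{corollary}\label{cor:iso}
Assume \textup{(W1)} and $W(RXR')=W(X)$ for all $R,R'\in SO(3)$. Suppose that $W$ is not superlinear, that is,
\[\sigma:=\liminf_{|X|\to\infty}\frac{W(X)}{\|X\|}<\infty.\]
If $\sigma>0$, then Theorem~\ref{theo:membrane} applies with $p=1$, and
\[
f^\infty(\D^cu)=\sigma|\D^cu|,\qquad g(\zeta,\nu)=\min_{\xi\in\R^2}\{\sigma|\zeta||\xi|+2\psi_0(\nu-\xi)\}.
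\]
If $\sigma=0$, the $\Gamma$-limit at $(u,D)\in L^1(\omega;\R^3)\times\F(\omega)$ is $|\omega\setminus D|\inf W+P_{\psi_0}(D;\omega)$.
\end{corollary}

Compactness is inherited from the bulk model.

\begin{proposition}
Assume \textup{(W1)} and \textup{(W2)}. If $q>1$ and $\E_k(u_k,D_k)+\|u_k\|_{L^q}\le C$, then a subsequence of $(\chi_{\Omega\setminus D_k}u_k,\chi_{D_k})$ converges in $L^1(\Omega)$ to some $(u,\chi_D)$ with $u\in\mathcal V^p(\omega;\R^3)$ and $D\in\F(\omega)$.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:compact}, applied to $\bar c|X|^p$, gives a limit in $\mathcal V^p(\Omega;\R^3)\times\F(\Omega)$. For each $M$ the distributional $x_3$-derivatives of $\chi_{D_k}$ and $\chi_{\Omega\setminus D_k}u_k^M$ have total variation at most $C_Mh_k$. So the limit does not depend on $x_3$.
\end{proof}

From now on we assume $W\ge0$, which is no restriction. We begin with the upper bound, whose proof also yields the growth of $f$.

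\begin{proof}[Proof of Theorem~\ref{theo:membrane}(ii)]
Let $\mathcal U(u,D)$ be the infimum of $\limsup_k\E_k(u_k,D_k)$ over all sequences with $u_k\in C^\infty(\overline\Omega;\R^3)$ which converge to $(u,D)$ in $L^1$. By a diagonal argument this infimum is attained and $\mathcal U$ is lower semicontinuous.

Let $H:\R^{3\times2}\to[0,\infty]$ be upper semicontinuous and finite on matrices of rank two. We call $H$ \emph{attainable} if
\begin{equation}\label{eq:attain}
\mathcal U(u,D)\le\int_{\omega\setminus D}H(\nabla u)\dd x'+P_{\psi_0}(D;\omega)
\end{equation}
for all piecewise affine $u$ and all $D\in\F(\omega)$. By semicontinuity it is enough to check this for \emph{generic} $u$, by which we mean that the values of $u$ at any four vertices of the triangulation are affinely independent. The gradients of a generic map have rank two. Together with \eqref{eq:insert} this gives two rules: if $H$ is attainable, then so is $ZH$, and so is every function in the above class which is at least $H$ on matrices of rank two.

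Steps 1--3 use only (W1).
\smallskip

\noindent{\em Step 1: $W_0$ is attainable.}
Let $u$ be generic, with gradient $X_T$ on the triangle $T$. By Theorem~\ref{theo:outer} we may assume $D=A\cap\omega$, where $A$ is bounded, open and smooth and $\Ha^1(\partial A\cap\partial\omega)=0$. Fix $\eps,\delta>0$.

We first tilt the wall of the void, as in \cite{SS}. Near each point of $\partial A$ the inequality
\[
\psi(\nu,v\cdot\nu)\le\psi_0(\nu)+\eps,\qquad\nu=\nu(A),
\]
holds with some constant vector $v\in\R^2$. By a partition of unity and the convexity of $\psi$, it holds on all of $\partial A$ with a field $v\in C_c^\infty(\R^2;\R^2)$. The diffeomorphisms $\Phi_k(x)=(x'+h_kx_3v(x'),x_3)$ of $\R^2\times[0,1]$, $k$ large, converge to the identity in $C^1$. Put $A_k=\Phi_k^{-1}(A\times(0,1))$. The normal to the lateral boundary of $A_k$ is parallel to $(\nabla\Phi_k)^T(\nu,0)=(\nu+O(h_k),h_kv\cdot\nu)$. Hence
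\begin{equation}\label{eq:wall}
\limsup_{k\to\infty}\int_{\Omega\cap\partial A_k}\psi\big(\nu'(A_k),h_k^{-1}\nu_3(A_k)\big)\dd\Ha^2\le\int_{\overline\omega\cap\partial A}\psi(\nu,v\cdot\nu)\dd\Ha^1\le P_{\psi_0}(D;\omega)+C\eps.
\end{equation}
Let $K_\delta$ be the set of points of $\overline\omega$ at distance at least $\delta$ from all vertices. We cut out the vertices by setting
\[
D_k=(A_k\cap\Omega)\cup\big((\omega\setminus K_\delta)\times(0,1)\big).
\]
The new walls are vertical and cost at most $C\delta$.

We turn to the deformation. Suppose that $T$ and $T'$ share an edge with tangent $\tau$. Then $X_T\tau=X_{T'}\tau$, and by genericity the vectors $X_T\tau$, $X_T\tau^\perp$, $X_{T'}\tau^\perp$ are linearly independent. So the union $\mathcal K$ of all such segments $[X_T,X_{T'}]$ is a compact set of matrices of rank two. Let $u_\eta$ be the mollification of $u$ at scale $\eta$. For small $\eta$, a disc of radius $\eta$ centred near $K_{\delta/2}$ meets at most one edge, so $\nabla u_\eta\in\mathcal K$ near $K_{\delta/2}$.

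Choose $b_T$ with $W(X_T|b_T)\le W_0(X_T)+\eps$. Choose smooth functions $0\le\vartheta_T\le1$ which vanish where $\dist(\cdot,\R^2\setminus T)\le\eta$ and equal $1$ where this distance is at least $2\eta$. Near $K_{\delta/2}$ define
\[
b=\mathbf n(\nabla u_\eta)+\sum_T\vartheta_T\big(b_T-\mathbf n(X_T)\big).
\]
The sets $\{b:(X_T|b)\in\mathcal M\}$ are convex. Therefore $(\nabla u_\eta|b)$ takes values in a compact subset of $\mathcal M$ which does not depend on $\eta$, and
\begin{equation}\label{eq:director}
\int_{K_\delta\setminus A}W(\nabla u_\eta|b)\dd x'\le\int_{\omega\setminus D}W_0(\nabla u)\dd x'+\eps|\omega|+C_\eps\eta.
\end{equation}

For $x'$ near $K_{\delta/2}$ and small $|t|$ let $y(x',t)=u_\eta(x')+\theta(x',t)b(x')$. If $\mathcal M$ is open, we take $\theta=t$. In the incompressible case we follow \cite{CD} and define the smooth function $\theta$, with $\theta(x',0)=0$, implicitly by
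\[
\int_0^{\theta(x',t)}\det(\nabla u_\eta+s\nabla b\,|\,b)\dd s=t.
\]
Then $\det\nabla y=\partial_t\theta\,\det(\nabla u_\eta+\theta\nabla b\,|\,b)=1$ and $\partial_t\theta(x',0)=1$. In all cases $\nabla y\in\mathcal M$ for small $|t|$, and $\nabla y(\cdot,t)\to(\nabla u_\eta|b)$ uniformly on $K_{\delta/2}$ as $t\to0$.

Let $\vartheta$ be smooth, equal to $1$ near $K_\delta$ and equal to $0$ within distance $2\delta/3$ of the vertices. The maps $u_k(x)=u_\eta(x')+\vartheta(x')\theta(x',h_kx_3)b(x')$ are smooth on $\overline\Omega$, converge to $u_\eta$, and equal $y(x',h_kx_3)$ outside $D_k$. From \eqref{eq:wall} and \eqref{eq:director} we get
\[
\mathcal U\big(u_\eta,D\cup(\omega\setminus K_\delta)\big)\le\int_{\omega\setminus D}W_0(\nabla u)\dd x'+P_{\psi_0}(D;\omega)+C(\eps+\delta)+C_\eps\eta.
\]
Let $\eta$, $\delta$ and $\eps$ tend to $0$ in this order.
\smallskip

\noindent{\em Step 2: $W_0^{\rm qc}$ is attainable.}
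Let $\kappa\ge\overline W$ be continuous and real valued. By Step 1, \eqref{eq:laminate} and the two rules, $ZZW_0$, $W_0\wedge\kappa$ and $Z(W_0\wedge\kappa)$ are attainable. By Lemma~\ref{lem:Z}(ii) and \eqref{eq:laminate}, the last function equals $(W_0\wedge\kappa)^{\rm qc}=W_0^{\rm qc}$.

Since $W_0^{\rm qc}$ is continuous, \eqref{eq:attain} with $H=W_0^{\rm qc}$ extends to all Lipschitz maps $u$. Indeed, these are uniform limits of piecewise affine maps whose gradients are equibounded and converge almost everywhere.
\smallskip

\noindent{\em Step 3: cavitation.}
Let $\mathbf r(x')=x'/(2|x'|_\infty)$ be the radial retraction of the punctured square $Q\setminus\{0\}$ onto $\partial Q$. Its gradient has rank one and $|\nabla\mathbf r|\le C/|x'|$. Thus $\mathbf r-\mathrm{id}\in W^{1,q}_0(Q;\R^2)$ for all $q<2$. We claim that $W_0^{\rm qc}\wedge G$ is attainable whenever $G$ is continuous, real valued and
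\begin{equation}\label{eq:cavity}
\int_QW_0^{\rm qc}(X\nabla\mathbf r)\dd x'\le G(X)\qquad\text{for all }X.
\end{equation}
Let $u$ be piecewise affine. On each triangle $T$ with $G(X_T)<W_0^{\rm qc}(X_T)$ insert $\varphi=X_T(\mathbf r-\mathrm{id})$. The resulting map $u_\eps$ is locally Lipschitz away from finitely many points. Add discs of radius $\delta$ around these points to $D$, and cut $u_\eps$ off to zero inside them. Step 2 applies to the new pair, and the extra perimeter is at most $C_\eps\delta$. Letting $\delta\to0$, we obtain \eqref{eq:attain} for $(u_\eps,D)$ with $H=W_0^{\rm qc}$. The claim follows from \eqref{eq:insert} as $\eps\to0$.
\smallskip

\noindent{\em Step 4: conclusion.}
If $p\ge2$, put $H=W_0^{\rm qc}$. If $p<2$, then by (W3) the inequality \eqref{eq:cavity} holds with $G=\Lambda(1+|\cdot|^p)$ for some $\Lambda$, and we put $H=W_0^{\rm qc}\wedge G$. In both cases $H$ is attainable and has growth $p$.

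Every quasiconvex $F\le W_0$ of growth $p$ satisfies $F\le H$. For $p\ge2$ this is clear, and for $p<2$ it follows from $F(X)\le\int_QF(X\nabla\mathbf r)\dd x'\le G(X)$. Hence $f=W_0^{[p]}=H^{\rm qc}=ZH$. In particular $f$ has growth $p$ and is attainable. The lower bound \eqref{eq:coercive} for $W_0$ is immediate from (W2).

By density, \eqref{eq:attain} holds with $f$ in place of $H$ for all $u\in W^{1,p}(\omega;\R^3)$. Theorem~\ref{theo:bulk}(ii) for the density $f$ and the lower semicontinuity of $\mathcal U$ now give $\mathcal U\le\E_0^{\rm rel}$. The energies of an optimal sequence converge because of (i), which is proved below.

For $|D|>0$ the volumes are adjusted as in Step 5 of the proof of Theorem~\ref{theo:bulk}(ii), where no subsequence was taken in this case. We use vertical cylinders over discs in place of balls, and the map $(x',h_kx_3)$ in place of $X_0x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:membrane}(i) and of the formula for $g$]
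For $E\in\F(\Omega)$ let $E_t=\{x':(x',t)\in E\}$. Then
\[
\int_{\Omega\cap\partial^*E}\psi_0(\nu'(E))\dd\Ha^2\ge\int_0^1P_{\psi_0}(E_t;\omega)\dd t.
\]
To see this, approximate $\chi_E$ strictly by smooth functions and use Reshetnyak's continuity theorem, Fubini's theorem, Fatou's lemma and lower semicontinuity on almost every slice. Since $W(X|b)\ge f(X)\ge0$ and $\psi(v,t)\ge\psi_0(v)$, it follows that
\[
\E_k(u_k,D_k)\ge\int_0^1\Big(\int_{\omega\setminus(D_k)_t}f(\nabla'u_k(x',t))\dd x'+P_{\psi_0}((D_k)_t;\omega)\Big)\dd t.
\]
Pass to a subsequence which realizes the lower limit and along which $(u_k(\cdot,t),(D_k)_t)\to(u,D)$ in $L^1(\omega)$ for almost every $t$. Fatou's lemma and Theorem~\ref{theo:bulk}(i) for the density $f$ give (i).

If $W$ is frame indifferent, so is $W_0$, and the formula for $g$ is Theorem~\ref{theo:law}(b) with $m=3$, $n=2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iso}]
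Choose $Y_j\in\R^{3\times3}$ with $t_j=\|Y_j\|\to\infty$ and $W(Y_j)/t_j\to\sigma$. Let $e\in\R^3$ and $\xi\in\R^2$ be unit vectors. After multiplying $Y_j$ by rotations on both sides we may assume $Y_j^Te=t_j(\xi,0)$. The matrix $Y_j'$ of its first two columns then satisfies $(e\otimes e)Y_j'=t_je\otimes\xi$. By Lemma~\ref{lem:Z}(iii),
\[
W_0^{\rm qc}(t_je\otimes\xi)\le W_0^{\rm qc}(Y_j')\le W(Y_j).
\]
By convexity along the ray,
\begin{equation}\label{eq:ray}
W_0^{\rm qc}(te\otimes\xi)\le W_0^{\rm qc}(0)+\sigma t\qquad\text{for all }t\ge0.
\end{equation}

Let $\sigma>0$. Then \eqref{eq:ray} is (W3) for $p=1$. For $0<\sigma'<\sigma$ we have $W\ge\sigma'\|\cdot\|-C_{\sigma'}$. This gives (W2), and also $f\ge\sigma'\|\cdot\|-C_{\sigma'}$. Hence $f^\infty(X)=\sigma|X|$ for $\rank X\le1$, which yields the formula for $g$. The formula for the Cantor term follows from Alberti's theorem \cite{Alb} that the polar of the singular part of the derivative of a $BV$ map has rank one, applied to the truncations of $u$.

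Let $\sigma=0$. Lemma~\ref{lem:Z}(iii) with $\Pi=0$ gives $W_0^{\rm qc}(0)=\inf W$. By \eqref{eq:ray}, the inequality \eqref{eq:cavity} holds with the constant $G=\inf W$, so this constant is attainable. The upper bound follows because piecewise affine maps are dense in $L^1$. The lower bound follows from $W\ge\inf W$ and the slicing argument for the perimeter.
\end{proof}

\end{document}
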